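\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\hh}{\hat h}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{abc}{Hypothesis (abc)}

\title[Rational points on ramified covers of $E^N$]{Vojta's inequality and rational points on ramified covers of powers of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
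\subjclass[2020]{Primary 11G50, Secondary 11G35, 11J97, 14G05}

\begin{document}

\begin{abstract}
Let $Y$ be a variety of any dimension with a generically finite morphism to a power $E^N$ of an elliptic curve. We show that the $abc$ inequality for algebraic numbers of bounded degree implies Vojta's conjecture, with truncated counting function and discriminant term, for the points of $Y$ lying above one-dimensional algebraic subgroups. Under the same hypothesis, the Bombieri--Lang Conjecture follows for all ramified covers of $E^N$, over any number field over which $E$ has rank one. This carries the rank one case of the Manin--Dem'janenko method from curves in $E^N$ to varieties which cover $E^N$.
\end{abstract}
\maketitle

\section{Introduction}

The Bombieri--Lang Conjecture is the analogue of the Mordell Conjecture in higher dimension: it predicts that the rational points of a variety of general type over a number field $k$ are not Zariski dense. Faltings proved it for curves \cite{Fal83} and for subvarieties of abelian varieties \cite{Fal94}. The next case is that of a ramified cover $Y\to A$ of an abelian variety of dimension at least two. If $A(k)$ is dense and $A$ is the Albanese variety of $Y$, then Faltings' theorem gives no information on $Y(k)$.

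For such covers Yamanoi \cite{Yam} proved the analogous statement for entire curves, and Xie and Yuan \cite{XY} treated function fields when $A$ has trivial trace. Over number fields the closest result that we know is due to Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ}. They show that a dense set of points of $A(k)$ does not lift to $Y(k)$. The conjecture asks for much more, namely that the points which do lift are not dense.

In this article we approach the problem through the method of Dem'janenko and Manin \cite{Dem,Man}. We follow the form given to it by Checcoli, Veneziano and Viada \cite{CVV} and by Veneziano and Viada \cite{VV}, who bound the height of the points of small rank on a curve in $E^N$ by intersecting the curve with an auxiliary translate.

We first fix the terminology; details are in Section~\ref{prelim}. Varieties are projective, geometrically irreducible and defined over a number field $k$, as are all morphisms and divisors. We call a morphism generically finite if it is generically finite onto its image. We denote by $E$ an elliptic curve and by $\hh$ the N\'eron--Tate height attached to the divisor $(O)$. For $x=(x_1,\dots,x_N)\in E^N$ we put $\hh(x)=\sum_i\hh(x_i)$.

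\begin{defn}
As in \cite{VV}, the \emph{rank} of $x\in E^N(\Qb)$ is the dimension of the smallest algebraic subgroup containing $x$. We also set
\[
\rho(x)=\min_\ell\ \sum_{i=1}^N\operatorname{dist}(x_i,\ell)^2 ,
\]
where $\ell$ runs over the subspaces of $E(\Qb)\otimes\R$ of dimension one over $\End(E)\otimes\R$, and distances are taken in the norm $\hh^{1/2}$.
\end{defn}

Thus $\rho(x)=0$ exactly when $x$ has rank at most one. For an algebraic point $y$ we write $d(y)$ for the logarithm of the root discriminant of its field of definition. We write $\rad_\Delta(y)$ for the truncated counting function of a divisor $\Delta$, which counts without multiplicity the primes at which $y$ meets $\Delta$. Our results depend on the following statement about $\PP_1$ over $\Q$ (see \cite{Voj}).

\begin{abc}
For all $n\geq1$ and $\epsilon>0$ there is a constant $c(n,\epsilon)$ such that every algebraic number $t\neq0,1$ of degree at most $n$ satisfies
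\[
(1-\epsilon)h(t)\leq \rad_{\{0,1,\infty\}}(t)+d(t)+c(n,\epsilon).
\]
\end{abc}

This inequality is asserted in \cite{Moc}, with a proof that is not generally accepted. Very recently a formally verified effective $abc$ theorem, due to OpenAI, has come into use; it is quoted over $\Q$ in \cite{Thue}. We have not been able to consult a version for number fields. We therefore keep (abc) as an explicit hypothesis, and all the results of this introduction are conditional on it.

Our main theorem says that, for points of rank one, this one-dimensional statement implies the general conjecture of Vojta \cite{Voj} in every dimension.

\begin{thm}\label{main}
Assume \textup{(abc)}. Let $Y$ be a smooth variety of positive dimension, $\pi:Y\to E^N$ a generically finite morphism and $\Delta$ a reduced divisor on $Y$, possibly zero. For all $n\geq1$ and $\epsilon>0$ there are a proper closed subset $Z\subset Y$ and a constant $C$ with the following property. Let $y\in Y(\Qb)\setminus Z$ have degree at most $n$ over $k$, and put $x=\pi(y)$.
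\begin{enumerate}
\item If $x$ has rank at most one, then
\[
h_{K_Y+\Delta}(y)\leq \rad_\Delta(y)+d(y)+\epsilon\,\hh(x)+C.
\]
\item Whatever the rank of $x$,
\[
h_{K_Y+\Delta}(y)\leq \rad_\Delta(y)+d(y)+\epsilon\,\hh(x)+C\bigl(\rho(x)+d(x)+1\bigr).
\]
\end{enumerate}
\end{thm}

The hypothesis cannot be weakened, because part (1) implies (abc); see Remark~\ref{converse}. No condition is imposed on the branch locus of $\pi$ or on the singularities of $\Delta$.

The Manin--Dem'janenko method rests on the fact that a point of large height on a transverse curve has independent coordinates. Theorem~\ref{main} gives a statement of the same kind for varieties of general type.

\begin{cor}\label{cor:indep}
Assume \textup{(abc)}. Let $Y$ be a variety of general type and positive dimension, and let $\pi:Y\to E^N$ be generically finite. Then there is $\delta>0$ such that
\[
\rho(\pi(y))\geq\delta\,\hh(\pi(y))>0
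\]
for all $y\in Y(k)$ outside a proper closed subset.
\end{cor}

The \emph{special set} $\Sp(X)$ of a variety $X$ is the Zariski closure of the union of the images of all non-constant morphisms from abelian varieties to $X$ over $\Qb$. We obtain the conjectures of Bombieri and Lang in the following case.

\begin{cor}\label{cor:BL}
Assume \textup{(abc)}, and suppose that $E(k)$ generates an $\End(E)$-module of rank one.
\begin{enumerate}
\item If $Y$ is of general type and positive dimension and has a generically finite morphism to $E^N$, then $Y(k)$ is not Zariski dense.
\item If $X$ has a finite morphism to $E^N$, then $X(k)\setminus\Sp(X)$ is finite.
\end{enumerate}
\end{cor}

Here $E^N(k)$ is Zariski dense and the morphisms may be surjective. When $E(k)$ has larger rank we do not prove non-density, and Corollary~\ref{cor:indep} is all that the method gives.

\bigskip

{\it Sketch of the proof of Theorem~\ref{main}}: The essential case is that of a divisor $D$ on $E^N$ itself. We must show that a point $x$ of rank one meets $D$ with multiplicity one at most of the primes at which it meets $D$. By the box principle, $x$ lies on a translate $x+\phi(E)$ of small height, where the homomorphism $\phi:E\to E^N$ belongs to a finite list. This kind of approximation is standard in proofs of bounded height; see \cite{Via,Hab,CVV,VV}.

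In those proofs $x$ lies on the variety that is cut by the translate. Here $x$ does not lie on $D$, and we study the points $x-\phi(u_i)$ at which the translate meets $D$. They have small height. The derivative of a local equation of $D$ in the direction of $\phi$ is a section of $\Oo(D)|_D$, a line bundle which does not depend on $\phi$. It follows that the fields generated by the $u_i$ have small discriminant. On the other hand the $u_i$ carry almost all the height of $x$, and they reduce to the origin only at primes where $x$ meets $D$. We conclude by applying (abc) to the points $u_i\in E$.

\bigskip

As an example, let $E$ be the curve $y^2=x^3+2$ and let $k=\Q(\sqrt{-3})$. The $k$-rational points of the curves $x_1^n=y_2$ in $E^2$ are studied in \cite{VV}. We consider the double covers of $E^2$ branched along them.

\begin{thm}\label{example}
Assume \textup{(abc)}. For each $n\geq8$, the system
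\[
y_1^2=x_1^3+2,\qquad y_2^2=x_2^3+2,\qquad z^2=x_1^n-y_2
\]
has only finitely many solutions in $\Q(\sqrt{-3})$.
\end{thm}

\section{Preliminaries}\label{prelim}

In this section we fix the notation and recall the facts on heights and discriminants that we need. A general reference is \cite{BG}.

\subsection{Radicals and discriminants}
For a number field $L$ and a finite set $\Sigma$ of finite places of $L$ we put
\[
d(L)=\frac{\log|\operatorname{Disc}L|}{[L:\Q]},\qquad r(\Sigma)=\frac1{[L:\Q]}\sum_{w\in\Sigma}\log \mathrm{N}w .
\]
The places above a fixed finite set of rational primes contribute $O(1)$ to $r(\Sigma)$, uniformly in $L$.

Let $L'/L$ be an extension of degree $m$, with ramification indices $e_w$. Dedekind's theorem on the different gives
\begin{equation}\label{dedekind}
d(L')=d(L)+\frac1{[L':\Q]}\sum_w(e_w-1)\log \mathrm{N}w+\theta,\qquad 0\leq\theta\leq m\log m.
\end{equation}
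If $\Sigma'$ is the set of places of $L'$ above $\Sigma$, it follows that
\begin{equation}\label{monotone}
r(\Sigma')\leq r(\Sigma),\qquad d(L)+r(\Sigma)\leq d(L')+r(\Sigma').
\end{equation}
We also use the bound for the discriminant of a compositum, and Mahler's bound for an algebraic number $t$ of degree $m$:
\begin{equation}\label{mahler}
d(L_1L_2)\leq d(L_1)+d(L_2),\qquad d(\Q(t))\leq 2(m-1)h(t)+\log m .
\end{equation}

Let $F$ be an effective divisor on a smooth variety $Y$, and fix a projective model of $Y$ over the integers of $k$. Let $y\notin F$ be an algebraic point and $L\supseteq k(y)$ a number field. We denote by $\Sigma_F(y,L)$ the set of finite places of $L$ at which $y$ reduces into the closure of $F$, and we put
\[
\rad_F(y,L)=r(\Sigma_F(y,L)),\qquad \rad_F(y)=\rad_F(y,k(y)),\qquad d(y)=d(k(y)).
\]
A change of model alters $\rad_F$ by $O(1)$.

By \eqref{monotone} and \eqref{mahler}, Theorem~\ref{main} over a finite extension of $k$ implies the theorem over $k$. We may therefore assume that $\Oo=\End(E)$ is defined over $k$.

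\subsection{Heights}
Absolute values extend the usual ones on $\Q$, and a place $w$ of $L$ has weight $n_w=[L_w:\Q_w]/[L:\Q]$. We write $h_F$ for a Weil height and $\lambda_{F,w}$ for local heights attached to a divisor $F$, so that $h_F=\sum_wn_w\lambda_{F,w}+O(1)$ outside $F$.

If $F$ is effective we may take $\lambda_{F,w}\geq0$. Apart from the places above finitely many primes, we have $n_w\lambda_{F,w}(y)\geq\log \mathrm{N}w/[L:\Q]$ for $w\in\Sigma_F(y,L)$. In particular
\begin{equation}\label{radheight}
0\leq\rad_F(y,L)\leq h_F(y)+O(1)\qquad(y\notin F).
\end{equation}

The space $V=E(\Qb)\otimes\R$ is a vector space over $\Oo_\R=\Oo\otimes\R$, which is $\R$ or $\C$. The height $\hh$ extends to the square of a euclidean or hermitian norm on $V$. For $\alpha\in\Oo^N$ we define $\phi_\alpha:E\to E^N$ by $\phi_\alpha(u)=(\alpha_1u,\dots,\alpha_Nu)$, and we put $\|\alpha\|^2=\sum_i|\alpha_i|^2$.

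\subsection{N\'eron functions}\label{neron}
For a divisor $F$ on an abelian variety, let $\hh_F$ be the canonical height, which is the sum of a quadratic and a linear form. By N\'eron's theorem \cite[Chapter~11, \S1]{Lang} there is a distinguished choice of local heights $\lambda_{F,w}$, unique up to additive constants, almost all zero. Up to such constants, these N\'eron functions are additive in $F$ and compatible with pull-back by homomorphisms and by translations. Moreover $\sum_wn_w\lambda_{F,w}-\hh_F$ is constant outside $F$.

We write $\lambda_w$ for the N\'eron functions of $(O)$ on $E$. If $X$ is the first coordinate of an integral Weierstrass equation, then $\lambda_w-\frac12\log^+|X|_w$ is bounded. The bound depends only on the place of $k$ below $w$, and it is zero for almost all places.

\subsection{The $abc$ inequality on curves}
The next lemma is well known. The argument is due to Elkies \cite{Elk}; see also \cite{vF}.

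\begin{lem}\label{curves}
Assume \textup{(abc)}. Let $Y$ be a smooth curve, $\Delta$ a reduced divisor, $h_Y$ a height attached to an ample divisor, $n\geq1$ and $\epsilon>0$. For all $y\notin\Delta$ of degree at most $n$ and all $L\supseteq k(y)$,
\[
h_{K_Y+\Delta}(y)\leq\rad_\Delta(y,L)+d(L)+\epsilon h_Y(y)+O(1).
\]
\end{lem}

\begin{proof}
By Belyi's theorem there is a non-constant map $\beta:Y\to\PP_1$, defined over a finite extension $k'$ of $k$, which is unramified outside $\{0,1,\infty\}$ and sends $\Delta$ into this set. Let $B$ be the reduced preimage of $\{0,1,\infty\}$. By the Riemann--Hurwitz formula, $K_Y+B$ is linearly equivalent to $\beta^*(\infty)$.

We may assume $y\notin B$. Let $\eta>0$ and $L'=Lk'$. By (abc), \eqref{monotone} and \eqref{radheight},
\begin{align*}
(1-\eta)h_{K_Y+B}(y)&\leq\rad_B(y,L')+d(L')+O(1)\\
&\leq \rad_\Delta(y,L)+h_{B-\Delta}(y)+d(L)+O(1).
\end{align*}
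The lemma follows on taking $\eta$ small enough.
\end{proof}

\section{The intersection of a divisor with a translate}\label{translates}

Nothing in this section depends on (abc). Let $A=E^N$, let $D$ be a reduced ample divisor on $A$, and let $\phi:E\to A$ be a non-zero homomorphism. We put
\[
q=\deg\phi^*\Oo(D)\geq1,\qquad \mu(x)=\inf_{u\in E(\Qb)}\hh_D(x-\phi(u)).
\]
Since $D$ is ample, $\mu$ is bounded below. The following proposition transfers our problem from $A$ to $E$. The implied constants depend on $k$, $E$, $D$ and $\phi$, but not on $x$.

\begin{propo}\label{transfer}
There is a proper closed subset $Z_\phi\subset A$ such that, for $x\in A(\Qb)\setminus Z_\phi$, there are exactly $q$ points $u_1,\dots,u_q\in E$ with $x-\phi(u_i)\in D$. They are all different from $O$, and the fields $L_i=k(x,u_i)$ satisfy $[L_i:k(x)]\leq q$. Moreover
\begin{align}
\sum_{i=1}^q\hh(u_i)&\geq\hh_D(x)-\mu(x),\label{lower}\\
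\sum_{i=1}^q\bigl(\rad_{(O)}(u_i,L_i)+d(L_i)\bigr)&\leq\rad_D(x)+q\,d(x)+4q\,\mu(x)+O(1).\label{upper}
\end{align}
\end{propo}

The proof occupies the next three subsections. It is essential for the application that the coefficient of $\mu(x)$ in \eqref{upper} is only linear in $q$.

\subsection{The tangency locus}
Fix a non-zero invariant vector field $\partial_E$ on $E$, and let $\partial$ be the invariant vector field on $A$ determined by $d\phi(\partial_E)$. If $f$ is a local equation of $D$ and $g$ is a unit, then $\partial(gf)\equiv g\,\partial f \pmod f$. Hence the functions $\partial f$ define a section
\[
s\in H^0\bigl(D,\Oo(D)|_D\bigr).
\]
Let $T\subseteq D$ be its zero locus. If a component of $D$ lies in $T$ then, $D$ being reduced, $\partial$ is tangent to that component, which is therefore stable under $\phi(E)$. All the other components of $T$ have codimension at least two in $A$. Consequently
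\[
Z_\phi=D\cup(T+\phi(E))
\]
is a proper closed subset of $A$.

Fix $x\notin Z_\phi$ and define $\iota:E\to A$ by $\iota(u)=x-\phi(u)$. The image of $\iota$ avoids $T$, so $\iota^*D$ is a reduced divisor $(u_1)+\dots+(u_q)$, defined over $k(x)$. No $u_i$ is $O$, because $x\notin D$. We put
\[
a_i=\iota(u_i)\in D\setminus T.
\]

\subsection{A bound for the height of the intersection points}

\begin{lem}\label{heights}
Inequality \eqref{lower} holds, and
\begin{equation}\label{sumheights}
\sum_{i=1}^q\hh_D(a_i)\leq2q\,\mu(x)+O(1).
\end{equation}
\end{lem}

\begin{proof}
We work over a number field containing $k(x,u_1,\dots,u_q)$. By Section~\ref{neron}, for each place $w$ there is a constant $\gamma_w$ such that
\begin{equation}\label{local}
\lambda_{D,w}(\iota(u))=\sum_{i=1}^q\lambda_w(u-u_i)+\gamma_w\qquad(u\neq u_1,\dots,u_q).
\end{equation}
We bound $\gamma_w$ from below by choosing $u$ suitably.

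If $w$ is archimedean, averaging over $E(\C)$ gives a point $u$ at which the sum in \eqref{local} is at most $q$ times the mean value of $\lambda_w$. If $w$ is finite, the points with $|X|_w>1$ form, together with $O$, a subgroup of infinite index over the algebraic closure. So there is a point $u$ with $|X(u-u_i)|_w\leq1$ for all $i$. Since $D$ is effective, $\lambda_{D,w}$ is bounded below. In both cases we get $\gamma_w\geq-c_w$, where $c_w$ is independent of $x$, depends on $w$ only through the place of $k$ below it, and vanishes for almost all places of $k$.

Summing \eqref{local} over all places gives
\begin{equation}\label{global}
\hh_D(\iota(u))=\sum_{i=1}^q\hh(u-u_i)+\gamma,\qquad \gamma\geq-O(1),
\end{equation}
with $\gamma$ independent of $u$. Neither side changes when a torsion point is added to $u$, so \eqref{global} holds for all $u\in E(\Qb)$.

Choose $\bar u$ with $q\bar u=\sum_iu_i$, and put $\sigma=\sum_i\hh(u_i-\bar u)\geq0$. The right-hand side of \eqref{global} equals $q\,\hh(u-\bar u)+\sigma+\gamma$. Therefore $\mu(x)=\sigma+\gamma$, and so
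\[
\gamma\leq\mu(x),\qquad \sigma\leq\mu(x)+O(1).
\]
Taking $u=O$ in \eqref{global} gives \eqref{lower}. Taking $u=u_i$ and summing over $i$ gives $\sum_i\hh_D(a_i)=q\sigma+q\mu(x)$, which proves \eqref{sumheights}.
\end{proof}

\subsection{A bound for the discriminants and the radicals}
Let $S$ be a finite set of rational primes outside which $E$ has good reduction and $\partial_E$ generates the tangent bundle of the smooth model. Outside $S$, the closure of $D$ is a Cartier divisor on an abelian scheme, and $s$ extends to it by the same local formula.

Put $L=k(x)$. For a finite place $w$ of $L_i$ not above $S$, let $\nu_w\geq0$ be the order of $s(a_i)$ at $w$. The height of $a_i$ with respect to $\Oo(D)$ can be computed with the section $s$, which does not vanish at $a_i$ and has bounded norm at the remaining places. Hence
\begin{equation}\label{nu}
\frac1{[L_i:\Q]}\sum_w\nu_w\log \mathrm{N}w\leq\hh_D(a_i)+O(1).
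\end{equation}

\begin{lem}\label{hensel}
Let $w$ be a finite place of $L_i$ not above $S$, with ramification index $e_w$ over $L$. Then $\nu_w\geq e_w-1$. If $\nu_w=0$, then no $u_j$ with $j\neq i$ has the same reduction as $u_i$ at any place above $w$.
\end{lem}

\begin{proof}
Let $v$ be the place of $L$ below $w$, and let $W$ be the ring of integers of the completed maximal unramified extension of $L_v$. The completed local ring of the model of $E$ over $W$ at the reduction of $u_i$ is $W[[t]]$. A local equation of $D$ pulls back under $\iota$ to a series $G\in W[[t]]$, which vanishes at $t_1=t(u_i)$. The number $\nu_w$ is the order of $G'(t_1)$.

The element $t_1$ has $e_w$ distinct conjugates $t_1,\dots,t_{e_w}$ over $W$, each of order at least one. By Weierstrass division, $G$ is divisible by $\prod_l(t-t_l)$ in $W[[t]]$. So $G'(t_1)$ is divisible by $\prod_{l>1}(t_1-t_l)$, and $\nu_w\geq e_w-1$. If $\nu_w=0$, then the reduction of $G$ has a simple zero at $t=0$, and $G$ has only one zero in the open unit disc.
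\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{transfer}]
It remains to prove \eqref{upper}. The places above $S$ contribute at most $\sum_{p\in S}\log p$ to the second term on the right of \eqref{dedekind}. So Lemma~\ref{hensel} and \eqref{nu} give
\begin{equation}\label{discbound}
d(L_i)\leq d(x)+\hh_D(a_i)+O(1).
\end{equation}

Let $\Sigma_i$ be the set of places $w\in\Sigma_{(O)}(u_i,L_i)$ which are not above $S$ and have $\nu_w=0$. By \eqref{nu},
\begin{equation}\label{radbound}
\rad_{(O)}(u_i,L_i)\leq r(\Sigma_i)+\hh_D(a_i)+O(1).
\end{equation}
We claim that $\sum_ir(\Sigma_i)\leq\rad_D(x)+O(1)$. Let $w\in\Sigma_i$ lie above the place $v$ of $L$. Then $x=\iota(O)$ and $a_i$ have the same reduction, so $x$ meets $D$ at $v$. By Lemma~\ref{hensel}, $w$ is unramified over $v$, so
\[
\frac{\log \mathrm{N}w}{[L_i:\Q]}=\frac{[L_{i,w}:L_v]}{[L_i:L]}\cdot\frac{\log \mathrm{N}v}{[L:\Q]}.
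\]
The first factor on the right is the proportion of the $L$-embeddings of $L(u_1,\dots,u_q)$ into $\overline{L_v}$ which induce $w$ on $L_i$. By the second part of Lemma~\ref{hensel}, a given embedding induces a place of $\Sigma_i$ for at most one index $i$. The total contribution of the places above $v$ to $\sum_ir(\Sigma_i)$ is therefore at most $\log \mathrm{N}v/[L:\Q]$. This proves the claim.

We now add \eqref{discbound} and \eqref{radbound}, sum over $i$ and use \eqref{sumheights}. This gives \eqref{upper}.
\end{proof}

\subsection{Geometry of numbers}
The box principle in the compact group $(\Oo_\R/\Oo)^N$ shows that for every $\theta>0$ there is an integer $Q(\theta)$ with the following property. For all $z_1,\dots,z_N\in\Oo_\R$ there are $a\in\Z$ and $\alpha\in\Oo^N$ with
\begin{equation}\label{box}
1\leq a\leq Q(\theta),\qquad |az_i-\alpha_i|\leq\theta\quad(i=1,\dots,N).
\end{equation}
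We first use this to construct the auxiliary translate.

\begin{lem}\label{dirichlet}
For every $\eta>0$ there are a finite set $\Phi\subset\Oo^N\setminus\{0\}$ and a constant $C$ such that, for each $x\in A(\Qb)$, some $\alpha\in\Phi$ satisfies
\[
\|\alpha\|^2\inf_{u\in E(\Qb)}\hh(x-\phi_\alpha(u))\leq\eta\,\hh(x)+C\rho(x).
\]
\end{lem}

\begin{proof}
We may assume that $x$ is not a torsion point. As $E(\Qb)$ is divisible, the infimum may be taken over $u\in V$. Let $\ell$ be a line realising $\rho(x)$, and let $e$ be the longest of the orthogonal projections of the $x_i$ to $\ell$. These projections are $z_ie$, where $|z_i|\leq1$ and one of the $z_i$ equals $1$. Also $\hh(e)\leq\hh(x)$.

Apply \eqref{box} with $\theta=\min(1/2,\sqrt\eta/2N)$. Then $\alpha\neq0$ and $\|\alpha\|^2\leq4Na^2\leq4NQ(\theta)^2$, so $\alpha$ lies in a finite set. For $u=e/a$ we have
\[
\hh(x-\phi_\alpha(u))=\sum_i\Bigl|z_i-\frac{\alpha_i}a\Bigr|^2\hh(e)+\rho(x)\leq\frac{N\theta^2}{a^2}\hh(x)+\rho(x).
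\]
Multiplying by $\|\alpha\|^2$ gives the lemma, with $C=4NQ(\theta)^2$.
\end{proof}

The second application shows that a point of rank one usually has a small discriminant.

\begin{lem}\label{smalldisc}
Let $N\geq2$, $n\geq1$ and $\eta>0$. The points $x\in A(\Qb)$ of rank at most one and degree at most $n$ satisfy $d(x)\leq\eta\,\hh(x)+O(1)$ outside a proper closed subset of $A$.
\end{lem}

\begin{proof}
By Northcott's theorem there are finitely many torsion points of degree at most $n$, so we may assume that $x$ has rank one. Let $\Lambda\subseteq E(k(x))$ be the $\Oo$-module generated by the $x_i$, and let $P\in\Lambda$ have minimal positive height.

In $V$ each $x_i$ is an $\Oo_\R$-multiple of $P$. Rounding the coefficients to elements of $\Oo$, we can write $x_i=\beta_iP+P_i$ with $\beta_i\in\Oo$ and $\hh(P_i)\leq c_1\hh(P)$, where $c_1$ depends only on $\Oo$. Since $k(x)=k(P,P_1,\dots,P_N)$, \eqref{mahler} gives
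\[
d(x)\leq c_2\bigl(\hh(P)+1\bigr)
\]
with $c_2$ independent of $x$. This proves the inequality unless $\hh(P)>\theta^2\hh(x)$, where $\theta^2=\eta/c_2$.

In the remaining case, suppose for instance that $\hh(x_2)\leq\hh(x_1)$. Then $x_2=zx_1$ in $V$ for some $z$ with $|z|\leq1$. By \eqref{box} there is a pair $(a,\alpha)\in\Z_{>0}\times\Oo$, taken from a fixed finite set, such that
\[
\hh(ax_2-\alpha x_1)\leq\theta^2\hh(x)<\hh(P).
\]
By the choice of $P$, the point $ax_2-\alpha x_1$ is one of the finitely many torsion points of degree at most $n$. This confines $x$ to a fixed proper closed subset.
\end{proof}

\section{The proof of the main Theorem}

We first combine the results of Section~\ref{translates} with (abc) to treat divisors on $A=E^N$. We then pass to a cover by applying this case to its branch locus.

\begin{thm}\label{onA}
Assume \textup{(abc)}. Let $D$ be a reduced divisor on $A$, let $n\geq1$ and let $\epsilon>0$. There is a constant $C$ such that
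\[
h_D(x)\leq\rad_D(x)+\epsilon\,\hh(x)+C\bigl(\rho(x)+d(x)+1\bigr)
\]
for all $x\in A(\Qb)$ of degree at most $n$ outside a proper closed subset.
\end{thm}

\begin{proof}
Choose an effective divisor $D'$ such that $D+D'$ is reduced and ample. By \eqref{radheight} we have $\rad_{D+D'}\leq\rad_D+h_{D'}+O(1)$, so the theorem for $D+D'$ implies the theorem for $D$. We may thus assume that $D$ is ample.

Choose $m$ such that $m\sum_i\mathrm{pr}_i^*(O)-D$ is ample. Then
\begin{equation}\label{m}
\hh_D\leq m\,\hh+O(1),\qquad \deg\phi_\alpha^*\Oo(D)\leq m\|\alpha\|^2 .
\end{equation}
Fix $0<\eta<1$ with $(5m^2+m)\eta\leq\epsilon$, and let $\Phi$ be the finite set given by Lemma~\ref{dirichlet}. We discard the closed sets $Z_{\phi_\alpha}$ for $\alpha\in\Phi$.

Let $x$ be one of the remaining points. Take $\alpha\in\Phi$ as in Lemma~\ref{dirichlet}, and apply Proposition~\ref{transfer} with $\phi=\phi_\alpha$. By \eqref{m},
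\begin{equation}\label{qmu}
q\,\mu(x)\leq m^2\eta\,\hh(x)+O(\rho(x)+1).
\end{equation}
Since $\Phi$ is finite, the integer $q$ and the degrees of the $u_i$ are bounded independently of $x$. Lemma~\ref{curves}, applied to $E$ and the divisor $(O)$, gives
\[
(1-\eta)\hh(u_i)\leq\rad_{(O)}(u_i,L_i)+d(L_i)+O(1).
\]
Summing over $i$ and using \eqref{lower} and \eqref{upper}, we find
\[
(1-\eta)\bigl(\hh_D(x)-\mu(x)\bigr)\leq\rad_D(x)+q\,d(x)+4q\,\mu(x)+O(1).
\]
As $\mu$ is bounded below, this implies
\[
\hh_D(x)\leq\rad_D(x)+q\,d(x)+5q\,\mu(x)+\eta\,\hh_D(x)+O(1).
\]
The theorem follows from \eqref{m}, \eqref{qmu} and the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $Y$ is a curve, the theorem follows from Lemma~\ref{curves} with $h_Y=\hh\circ\pi$. Assume then that $\dim Y\geq2$. The composition of $\pi$ with the projection to a suitable set of $\dim Y$ coordinates is surjective. Such a projection does not increase $\hh$, $\rho$ or $d$. So we may assume that $\pi:Y\to A$ is surjective and that $N=\dim Y\geq2$.

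The divisor $R$ of the pull-back of a non-zero invariant $N$-form is an effective canonical divisor of $Y$. Write $R=R_1+R_2$, where $R_2$ collects the components whose image has codimension at least two. Choose reduced divisors $D_1$ and $D_2$ on $A$, without common components, such that
\[
D_1\supseteq\pi(R\cup\Delta),\qquad D_2\supseteq\pi(R_2).
\]
Put $D=D_1+D_2$ and $G=(\pi^*D)_{\mathrm{red}}$. A component of $R_1$ with ramification index $e$ has multiplicity $e-1$ in $R$ and multiplicity $e$ in $\pi^*D$. Hence the divisors
\begin{equation}\label{effective}
\pi^*D-G-R_1\qquad\text{and}\qquad G-\Delta
\end{equation}
are effective, with support in $G$.

Let $\eta>0$. Let $y\notin G$ have degree at most $n$, and assume that $x=\pi(y)$ lies outside the closed set given by Theorem~\ref{onA} for $D$, $n$ and $\eta$. Then
\begin{equation}\label{error}
h_D(x)-\rad_D(x)\leq\mathcal E,\qquad\text{where }\ \mathcal E=\eta\,\hh(x)+C_\eta\bigl(\rho(x)+d(x)+1\bigr).
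\end{equation}

We first bound the height with respect to $R_1+\Delta$. Outside finitely many primes, $y$ meets $G$ exactly at the places above those at which $x$ meets $D$. So \eqref{monotone} and \eqref{radheight} give
\[
\rad_D(x)\leq\rad_G(y)+d(y)+O(1)\leq\rad_\Delta(y)+h_{G-\Delta}(y)+d(y)+O(1).
\]
Since $h_D(x)=h_{\pi^*D}(y)+O(1)$, we deduce from \eqref{effective} and \eqref{error} that
\begin{equation}\label{R1}
h_{R_1+\Delta}(y)\leq\rad_\Delta(y)+d(y)+\mathcal E+O(1).
\end{equation}

Next let $F$ be a component of $R_2$. Then $F\leq\pi^*D_1$ and $F\leq\pi^*D_2$. With non-negative local heights, and sums over the places of $k(x)$, we have
\begin{align*}
h_F(y)&\leq\sum_vn_v\min\bigl(\lambda_{D_1,v}(x),\lambda_{D_2,v}(x)\bigr)+O(1),\\
\rad_D(x)&\leq\sum_vn_v\max\bigl(\lambda_{D_1,v}(x),\lambda_{D_2,v}(x)\bigr)+O(1).
\end{align*}
The two right-hand sides add up to $h_D(x)+O(1)$. By \eqref{error}, it follows that $h_F(y)\leq\mathcal E+O(1)$.

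Let $b$ be the sum of the multiplicities in $R_2$. Together with \eqref{R1} we obtain
\[
h_{K_Y+\Delta}(y)\leq\rad_\Delta(y)+d(y)+(b+1)\mathcal E+O(1).
\]
The choice $\eta=\epsilon/(2b+2)$ proves part (2). If $x$ has rank at most one, then $\rho(x)=0$. By Lemma~\ref{smalldisc} we also have $(b+1)C_\eta\,d(x)\leq\frac\epsilon2\hh(x)+O(1)$ outside a further proper closed subset. This proves part (1).
\end{proof}

\begin{remark}\label{converse}
\upshape
Part (1) of Theorem~\ref{main}, for any one curve $E$, implies (abc). Indeed, let $\beta:E\to\PP_1$ be a Belyi map, which we may assume defined over $k$. Take $Y=E$, and let $\Delta$ be the reduced preimage of $\{0,1,\infty\}$. If $\beta(y)=t$, then $h_\Delta(y)=h(t)+O(1)$. Outside finitely many primes, $k(y)/k(t)$ ramifies only where $t$ meets $\{0,1,\infty\}$. So \eqref{dedekind} gives $\rad_\Delta(y)+d(y)\leq\rad_{\{0,1,\infty\}}(t)+d(t)+O(1)$.
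\end{remark}

\section{Rational points}

We now deduce the two corollaries stated in the Introduction.

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
After a desingularisation over $k$, we may assume that $Y$ is smooth. Since $K_Y$ is big, there is $c>0$ such that $h_{K_Y}(y)\geq c\,\hh(\pi(y))-O(1)$ outside a proper closed subset. Apply Theorem~\ref{main}(2) with $\Delta=0$ and $\epsilon=c/2$. For $y\in Y(k)$ the discriminant terms are constant, so
\[
\hh(\pi(y))\leq C'\bigl(\rho(\pi(y))+1\bigr)
\]
outside a proper closed subset, for some $C'>0$. Only finitely many points of $E^N(k)$ have height at most $2C'$, and we discard the fibres above them. The remaining points satisfy the corollary with $\delta=1/(2C')$.
\end{proof}

We use the following result of Kawamata \cite[Theorem~13]{Kaw}. If a normal projective variety $W$ in characteristic zero has a finite morphism to an abelian variety, then a finite \'etale cover of $W$ is isomorphic to $B\times J$, where $B$ is an abelian variety and $\dim J$ is the Kodaira dimension of $W$.

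\begin{proof}[Proof of Corollary~\ref{cor:BL}]
The assumption on $E(k)$ means that $\rho$ vanishes on $E^N(k)$. So part (1) follows from Corollary~\ref{cor:indep}.

For part (2), let $W$ be a component of positive dimension of the Zariski closure of $X(k)$. It is geometrically irreducible, because its rational points are dense. It is finite over its image in $E^N$, so by part (1) it is not of general type. In Kawamata's theorem for the normalisation of $W$ we then have $\dim B>0$. Thus $W$ is covered by non-constant images of $B$, and $W\subseteq\Sp(X)$. The other components are finitely many points.
\end{proof}

\section{Proof of Theorem~\ref{example}}

Let $E$ be the curve $y^2=x^3+2$ over $k=\Q(\sqrt{-3})$; in this section $x$ and $y$ denote its coordinate functions. The ring $\Oo$ is the ring of integers of $k$, which is principal, and $E(k)$ has rank one over $\Oo$ (see \cite[Section~7]{VV}).

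Put $f=x_1^n-y_2$, and let $\pi:X\to E^2$ be the normalisation of $E^2$ in the extension generated by $\sqrt f$. Every solution of the system gives a point of $X(k)$ above the pair $((x_1,y_1),(x_2,y_2))$. The group $E(k)$ has no point of order two. By Corollary~\ref{cor:BL}(2), it is therefore enough to show that
\[
\pi(\Sp(X))\subseteq(\{O\}\times E)\cup(E\times E[2]).
\]

Let $g:B\to X$ be a non-constant morphism from an abelian variety. Then $\pi\circ g$ is a smooth morphism onto a translate $H$ of a non-zero abelian subvariety of $E^2$. Assume that $H$ is not contained in the set above. The function $f$ becomes a square on $B$, so all the zeros and poles of $f|_H$ have even order. As $f$ has a triple pole along $E\times\{O\}$, the translate $H$ is a curve. Since $\Oo$ is principal, $H$ is the image of an embedding
\[
t\longmapsto(\alpha t+a,\ \beta t+b),\qquad\alpha,\beta\in\Oo .
\]
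We derive a contradiction in each of three cases.

If $\alpha=0$, then $a\neq O$ and $f|_H$ has a triple pole.

If $\beta=0$, then $\alpha$ is a unit and $y(b)\neq0,\infty$. At most three of the $n$ distinct roots of $\xi^n=y(b)$ are branch points of $x:E\to\PP_1$. So $f|_H$ has a simple zero.

Finally, let $\alpha\beta\neq0$. To avoid a triple pole, $\alpha t+a$ must vanish whenever $\beta t+b$ does. The parametrisation is injective, so $\beta$ is a unit. After a change of parameter we have
\[
f|_H=x(\alpha t)^n-y(t).
\]
Put $M=|\alpha|^2$ and $\psi=x(\alpha t)^n/y(t)$. The poles of $\psi$ at the points of $\ker\alpha$ show that $\deg\psi\geq2nM-3$. The function $\psi$ has at most $2M$ distinct zeros and at most $M+3$ distinct poles. It has non-zero order at every zero and at the pole of $y$. Hence all the zeros of $\psi-1=f|_H/y$ have even order, and there are at most $\frac12\deg\psi$ of them. On a curve of genus one the Riemann--Hurwitz formula gives $\#\psi^{-1}\{0,1,\infty\}\geq\deg\psi$. Therefore
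\[
2nM-3\leq\deg\psi\leq6M+6,
\]
which is impossible for $n\geq8$. This completes the proof. \qed

\end{document}
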